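\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assume}{Assumption}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\lot}{\mathrm{lot}}

\begin{document}
\title{The Exact Cost of Pure Bundling\\ with Precise Seller Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of several goods observes $n$ signals about a buyer's valuations. Frick, Iijima, and Ishii showed that pure bundling then loses $o(\sqrt{\ln n/n})$ relative to the optimal mechanism. We determine this loss. Conditional on the buyer's type, it is asymptotic to $C\,n^{-1/(2\rho^2)}/(\ln n)^2$, where $C$ is explicit and $\rho<1$ is the posterior correlation between the value of the grand bundle and the goods' shares in that value. Adding one lottery to the grand bundle recovers all but a vanishing fraction of the loss. Ex ante, on any smooth and strictly convex type space, the loss is $n^{-\kappa+o(1)}$ with $\kappa=\min\{1,1/(2\max\rho^2)\}$.
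\end{abstract}

\section{Introduction}

How much revenue does a multi-product monopolist give up by selling only the grand bundle? \citet{FII}, henceforth FII, study this question for a seller who observes $n$ independent signals about the buyer's valuations. Their main theorem says that pure bundling and the optimal mechanism both fall short of the first-best by $(1+o(1))\lambda^G\sqrt{\ln n/n}$, for a constant $\lambda^G$. The loss from bundling is therefore $o(\sqrt{\ln n/n})$. Conditional on the buyer's type, their proof gives the bound $O(n^{-1/2})$. They leave open how large the loss really is, and how much of it simple menus recover.

This paper answers both questions. The loss is polynomially smaller than $n^{-1/2}$, and its exponent depends on one statistic. Under the seller's limiting posterior, regress the value of the grand bundle on the shares of the individual goods in that value. Let $\rho^2<1$ be the $R^2$ of this regression. Conditional on an interior type with $\rho>0$, the loss is asymptotic to
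\[
C\,\frac{n^{-1/(2\rho^2)}}{(\ln n)^2},
\]
with $C$ in closed form (Theorem~\ref{thm:cond}). If $\rho=0$, it vanishes faster than any power of $n$. For any number of goods, the grand bundle together with one explicit lottery captures the leading term. With three or more goods, deterministic menus generically capture none of it.

Ex ante, types near the boundary of the type space also matter. On a convex type space, the loss is the average of the conditional formula, up to an error $O(1/n)$ (Theorem~\ref{thm:main}). This error cannot be removed: if the type space is smooth and strictly convex, the loss is always at least $n^{-1-o(1)}$. The exact ex-ante exponent is then $\min\{1,1/(2\max\rho^2)\}$.

The proof has three parts. First, we write any mechanism as pure bundling plus a nonnegative perturbation of the buyer's utility. Convexity shows that the perturbation can pay only near one point, far in the tail of the posterior. Second, near that point the problem reduces to one with two goods and an exponential density, which we solve exactly. Third, an isoperimetric inequality controls posteriors that are cut off by the boundary. We work with the density of the posterior throughout, because the error of a Gaussian approximation in total variation would exceed the quantity we want to measure.

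\subsection{Related Literature}

The closest paper is FII, whose model we adopt. They bound the optimal revenue by keeping only the incentive constraints within each of a family of parallel lines. We also integrate along lines, but in other directions, and we keep constraints across lines. Integration along rays goes back to \citet{wilson} and \citet{armstrong96}.

\citet{HH} show that pure bundling is optimal when relative values are stochastically increasing in the value of the grand bundle. With additive values, this covers the case in which shares are independent of the total. Our statistic $\rho$ measures the local failure of this independence.

Writing revenue as the integral of utility against a signed measure is standard \citep{RC,MV,DDT17}. \citet{DDT13} solve the case of two exponential goods by transporting this measure, and find that the optimal menu is the grand bundle and one lottery. Our limit problem has a different domain and signed measure, but its solution and the monotonicity argument that verifies it follow their pattern.

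Several papers study other settings with small relative dispersion. \citet{armstrong99} and \citet{BB} let the number of goods grow. \citet{pavlov} and \citet{DDT17} show that bundling is exactly optimal for uniform values on a cube far from the origin. \citet{obrien} studies a similar limit in the model of \citet{RC} with quadratic costs. \citet{schmalensee} compares bundling strategies under Gaussian demand. None of these papers gives the rate studied here.

\section{Setting}

There is a set $G$ of $d\ge2$ goods, which cost the seller nothing. The buyer has additive, quasilinear preferences. His vector of valuations $\theta$ has prior density $h$ on a compact set $\Theta\subseteq\R^d_{++}$ with nonempty interior. Given $\theta$, the signals $x^n=(x_1,\dots,x_n)$ are i.i.d.\ with law $P_\theta$ and density $f(\cdot,\theta)$. These laws are defined on a compact neighborhood $\hat\Theta\subseteq\R^d_{++}$ of $\Theta$. We write $\mathbb P_\theta$ and $\E_\theta$ for probabilities and expectations given $\theta$.

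\begin{assume}\label{asp}\leavevmode
\begin{enumerate}
\item The density $h$ is strictly positive and Lipschitz on $\Theta$.
\item The density $f$ is strictly positive and $C^2$ in $\theta$. The Hessian $\nabla^2_\theta\ln f$ is bounded, and is Lipschitz in $\theta$ uniformly in $x$.
\item The Fisher information $I(\theta)=-\int\nabla^2_\theta\ln f\,dP_\theta$ is positive definite on $\hat\Theta$.
\item Distinct points of $\hat\Theta$ have distinct signal distributions.
\end{enumerate}
\end{assume}

Parts 1--3 are among FII's assumptions. FII also rely on part 4, which they present as a consequence of part 3. We list it separately because part 3 is only a local condition.

After seeing $x^n$, the seller chooses an incentive compatible and individually rational mechanism. As usual, it suffices to consider \emph{admissible} indirect utilities: convex functions $u:\R^d\to\R_+$ with $u(0)=0$ and subgradients in $[0,1]^d$. Almost every type obtains the goods with probabilities $\nabla u(\theta)$ and pays $\theta\cdot\nabla u(\theta)-u(\theta)\in[0,\one\cdot\theta]$. Let $\Rev(u)$ be the expected payment. Pure bundling at price $P$ corresponds to $u_P(\theta)=(\one\cdot\theta-P)^+$.

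Given a belief, $R^{\SB}$ is the optimal revenue over all mechanisms and $R^{\bd}$ is the optimal revenue under pure bundling. We write $R^{\lot}$ for the optimal revenue from menus that consist of the grand bundle and one lottery. The subscript $x^n$ indicates that the belief is the posterior, and $R^i_n=\E[R^i_{x^n}]$. The first-best revenue is $R^{\rm FB}=\E[\one\cdot\theta]$. We write $A_n\sim B_n$ if $A_n/B_n\to1$, and $A_n\asymp B_n$ if this ratio is bounded away from $0$ and $\infty$.

\section{Main Results}

\subsection{Exact Convergence Rate}

For a type $\theta$, let $J=I(\theta)^{-1}$ and define
\begin{equation}\label{eq:param}
\mu=\one\cdot\theta,\qquad \sigma^2=\one\cdot J\one,\qquad
\rho^2=1-\frac{\mu^2}{\sigma^2\,(\theta\cdot J^{-1}\theta)},\qquad
v=\frac{\mu\,J^{-1}\theta}{\theta\cdot J^{-1}\theta}-\one .
\end{equation}
FII's coefficient is $\lambda^G=\E[\sigma]$. By the Cauchy--Schwarz inequality, $0\le\rho<1$, and $\rho=0$ exactly when $\theta$ is proportional to $J\one$.

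To interpret $\rho$, let $Z\sim\mathcal N(0,J)$ be the rescaled posterior error. To first order, the errors in the shares $\theta_g/(\one\cdot\theta)$ span the variables $\xi\cdot Z$ with $\xi\cdot\theta=0$. The regression of $\one\cdot Z$ on these variables has fitted value $-v\cdot Z$, and its $R^2$ is $\rho^2$.

If $\rho>0$, then $v\ne0$ and $v\cdot\theta=0$, so $v$ has entries of both signs. Define
\begin{equation}\label{eq:V}
a=\max_g v_g,\qquad b=-\min_g v_g,\qquad \beta=\max\{1,b\},\qquad
V=\frac1{a\beta}\exp\Big(2+\frac1a-\frac1\beta\Big),
\end{equation}
and
\begin{equation}\label{eq:Gamma}
\Gamma_n(\theta)=\frac{\mu\,V\rho^7}{2\pi(1-\rho^2)^{3/2}}\cdot\frac1{(\ln n)^2}\left(\frac{2\pi\sigma^2}{\mu^2n}\right)^{1/(2\rho^2)} .
\end{equation}
Set $\Gamma_n(\theta)=0$ if $\rho=0$. Finally, let $\bar\rho=\max_\Theta\rho$ and $\kappa=\min\{1,1/(2\bar\rho^2)\}$. Note that $\kappa>1/2$.

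\begin{thm}\label{thm:main}
Suppose that $\Theta$ is convex.
\begin{enumerate}
\item[(i)] The loss from pure bundling satisfies
\[
R^{\SB}_n-R^{\bd}_n=(1+o(1))\,\E[\Gamma_n(\theta)]+O(1/n).
\]
In particular, if $\bar\rho^2>1/2$, then $R^{\SB}_n-R^{\bd}_n\sim\E[\Gamma_n(\theta)]=n^{-\kappa+o(1)}$.
\item[(ii)] If $\Theta$ is strictly convex with $C^2$ boundary, then for every value of $\bar\rho$,
\[
R^{\SB}_n-R^{\bd}_n=n^{-\kappa+o(1)} .
\]
If also $\rho(\underline\theta)>0$, where $\underline\theta$ minimizes $\one\cdot\theta$ on $\Theta$, then $R^{\SB}_n-R^{\bd}_n\asymp\E[\Gamma_n(\theta)]+1/n$.
\end{enumerate}
\end{thm}

Conditional on the buyer's type, the shape of $\Theta$ plays no role.

\begin{thm}\label{thm:cond}
Let $\theta$ be an interior point of $\Theta$. If $\rho(\theta)>0$, then
\[
\E_\theta\big[R^{\SB}_{x^n}-R^{\bd}_{x^n}\big]\sim\E_\theta\big[R^{\lot}_{x^n}-R^{\bd}_{x^n}\big]\sim\Gamma_n(\theta).
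\]
If $\rho(\theta)=0$, then $\E_\theta[R^{\SB}_{x^n}-R^{\bd}_{x^n}]=O(n^{-k})$ for every $k$.
\end{thm}

The lottery that attains this rate delivers the goods with probabilities
\begin{equation}\label{eq:q}
q^*=\frac{v+\beta\one}{a+\beta}\in[0,1]^d .
\end{equation}
If $I(\theta)\theta$ has no negative entry, $q^*$ is this vector, scaled so that its largest entry is one.

Theorem~\ref{thm:main} implies that the two revenues have the same expansion to every order in $1/\ln n$. It also sharpens FII's comparison between better mechanisms and more data. They show that any fixed fraction of additional signals lets bundling beat the optimal mechanism. In fact, a polynomially small fraction suffices.

\begin{cor}\label{cor}
Suppose that $\Theta$ is convex. For $i\in\{\SB,\bd\}$,
\[
R^{\rm FB}-R^i_n=\lambda^G\sqrt{\frac{\ln n}{n}}+\frac{\E\big[\sigma\big(1+\ln\frac{\mu}{\sqrt{2\pi}\,\sigma}\big)\big]}{\sqrt{n\ln n}}+O\Big(\frac1{\sqrt n\,(\ln n)^{3/2}}\Big).
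\]
Moreover, fix $\eta\in(0,\kappa-\frac12)$ and let $m=\lceil n^{3/2-\kappa+\eta}\rceil$. Then $R^{\bd}_{n+m}>R^{\SB}_n$ for all large $n$.
\end{cor}

\subsection{Illustration with Gaussian Signals}

Let $d=2$ and let the signals have law $\mathcal N(\theta,\Sigma)$, so that $J=\Sigma$. If $\Sigma=\mathrm{diag}(1,9)$ and $\theta=(1,1)$, then $\rho^2=16/25$. The conditional loss has order $n^{-25/32}/(\ln n)^2$, and $q^*=(1,1/9)$. If $\Sigma$ is the identity and $\theta=(2,1)$, then $\rho^2=1/10$. The loss has order $n^{-5}/(\ln n)^2$, and $q^*=(1,1/2)$.

FII's numerical illustration uses equal valuations and equal variances. In that case $\rho=0$ for every correlation between the signals, so those parameters are the most favorable ones for bundling.

\section{Main Ideas behind Theorems~\ref{thm:main} and \ref{thm:cond}}\label{sec:ideas}

This section states the intermediate results and explains the exponent. The proofs are in Section~\ref{sec:limit} and Appendix~\ref{app:main}. Throughout,
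\[
\eps=n^{-1/2},\qquad \ell=\sqrt{\ln n},
\]
and $\phi_J$ is the density of $\mathcal N(0,J)$. The standard normal cdf and density are $\Phi$ and $\varphi$.

\subsection{Reduction to Nearly Gaussian Beliefs}

Fix an accuracy level $k\ge3$ and a constant $L$ that is large relative to $k$. The \emph{window} is the cube $\mathcal W=[-L\ell,L\ell]^d$. Call a belief \emph{regular}, with parameters $(\hat\theta,J)$, if $z=\sqrt n(\theta-\hat\theta)$ is supported on $\mathcal C=\mathcal W\cap\sqrt n(\Theta-\hat\theta)$ and has a density there of the form
\[
\pi\propto\phi_J\,e^{\psi},\qquad\text{where $\psi$ has Lipschitz constant }O(\ell^2\eps).
\]
Call it \emph{interior} if also $\mathcal C=\mathcal W$. For a regular belief, we compute \eqref{eq:param}--\eqref{eq:q} from $(\hat\theta,J)$.

\begin{lem}\label{lem:post}
The following holds uniformly over types $\theta^*\in\Theta$ whose ball of radius $1/n$ meets $\Theta$ in volume at least $n^{-d-2}$. There is a random point $\hat\theta=\theta^*+O_P(\eps)$ such that, with $\mathbb P_{\theta^*}$-probability $1-O(n^{-k})$:
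\begin{enumerate}
\item[(a)] $|\hat\theta-\theta^*|=O(\eps\ell)$;
\item[(b)] the posterior is within $O(n^{-k})$, in total variation, of a regular belief with parameters $(\hat\theta,I(\theta^*)^{-1})$.
\end{enumerate}
\end{lem}

Since payments are bounded, passing to this regular belief changes revenues by $O(n^{-k})$.

\subsection{Where a Menu Can Improve on Bundling}\label{sec:where}

Write a bundle price as $P=\mu-\eps\sigma\tau$. The resulting shortfall from $\mu$ is approximately
\[
\mathcal L(\tau)=\eps\sigma\tau+\mu\,\Phi(-\tau).
\]
On $\R_+$ this function is convex. Its minimizer $\tau_n\sim\ell$ solves $\varphi(\tau_n)=\eps\sigma/\mu$.

\begin{prop}\label{prop:int}
Uniformly over interior beliefs:
\begin{enumerate}
\item[(a)] $R^{\bd}=\mu-(1+O(\ell^3\eps))\,\mathcal L(\tau_n)$.
\item[(b)] $R^{\SB}-R^{\bd}\le n^{-(1-o(1))/(2\rho^2)}+O(n^{-k})$, where the first term is zero if $\rho=0$.
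\item[(c)] If $\rho$ is at least a fixed $\rho_0>0$, then both $R^{\SB}-R^{\bd}$ and $R^{\lot}-R^{\bd}$ equal $(1+o(1))\Gamma_n+O(n^{-k})$.
\end{enumerate}
\end{prop}

To explain this result, let $\sigma_s=\sigma\sqrt{1-\rho^2}$ and define the linear functions
\[
S(z)=\one\cdot z,\qquad r(z)=v\cdot z,\qquad s(z)=S(z)+r(z)=\frac{\sigma_s^2}{\mu}\,\hat\theta\cdot J^{-1}z .
\]
Under $\mathcal N(0,J)$, the variables $s$ and $r$ are independent, with standard deviations $\sigma_s$ and $\sigma\rho$.

Given an admissible $u$, the function $\zeta(\theta)=\one\cdot\theta-u(\theta)$ is concave and nondecreasing. Let $z^\sharp=L\ell\one$ be the top corner of the window, and call $P=\zeta(\hat\theta+\eps z^\sharp)$ the \emph{top price} of $u$. Then $u\ge u_P$ on the window. Define $\tau$ by $P=\mu-\eps\sigma\tau$, and let
\begin{equation}\label{eq:w}
w(z)=\sqrt n\,(u-u_P)^+(\hat\theta+\eps z).
\end{equation}
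The function $w+(S+\sigma\tau)^+$ is convex with subgradients in $[0,1]^d$. Hence $w$ is nondecreasing on the half-space $\{S\le-\sigma\tau\}$. On $\{S\ge-\sigma\tau\}$ it is convex and nonincreasing, and it vanishes at the point $z^\sharp$ of this half-space.

Integration by parts shows that $\Rev(u)-\Rev(u_P)$ is approximately $(\mu/\sigma_s^2)\E[ws]$. Consider a line in direction $\hat\theta$. Along it, $r$ is constant and $s$ is a centered normal variable. If the line enters $\{S\ge-\sigma\tau\}$ well before $s$ turns positive, then $w$ is decreasing where most of the mass lies, so the line contributes negatively. Only lines with $r$ above roughly $\sigma\tau$ can contribute positively. They have probability about $e^{-\tau^2/(2\rho^2)}$, which is of order $n^{-1/(2\rho^2)}$.

This gives the exponent. The constant comes from a region where $S$ and $r$ are within order $1/\ell$ of $-\sigma\tau$ and $\sigma\tau$. There the density is nearly exponential, which leads to the problem of Section~\ref{sec:limit}.

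\subsection{Types Near the Boundary}

For types within order $\eps\ell$ of the boundary, the posterior is a truncated Gaussian. If $\Theta$ is convex, such types have prior probability $O(\eps\ell)$. The next two results show that their total contribution is $O(1/n)$, and that this is sharp.

\begin{prop}\label{prop:iso}
If $\Theta$ is convex, then $R^{\SB}-R^{\bd}=O(\eps/\ell)$ uniformly over regular beliefs.
\end{prop}

\begin{prop}\label{prop:low}
If $\Theta$ is strictly convex with $C^2$ boundary, then $R^{\SB}_n-R^{\bd}_n\ge n^{-1-o(1)}$. If also $\rho(\underline\theta)>0$, then $R^{\SB}_n-R^{\bd}_n\ge c/n$ for some $c>0$ and all large $n$.
\end{prop}

For the upper bound, the surplus that a mechanism wastes is comparable to $\E|\nabla\zeta|$. An isoperimetric inequality bounds this from below. For the lower bound, truncation near $\underline\theta$ can move the most likely excluded type into the region $\{s>0\}$. A lottery then recovers a fixed fraction of the revenue lost to exclusion.

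\section{Analysis of the Two-Good Limit Problem}\label{sec:limit}

Fix $a,b>0$ and define $\beta$ and $V$ by \eqref{eq:V}. For $(y_1,y_2)\in\R^2$, let
\[
S=y_1+y_2,\qquad r=ay_1-by_2,\qquad s=S+r .
\]
Call $w:\R^2\to\R_+$ \emph{feasible} if $w+S^+$ is nondecreasing and $1$-Lipschitz in each of $y_1$ and $y_2$. Let $\mathcal Q_R=\{y_1>-R,\ y_2<R\}$ and $r_0=1/\beta-1/a-2$, and define
\begin{equation}\label{eq:wstar}
w^*=\Big(\frac{\beta S+r-r_0}{a+\beta}-S^+\Big)^+ .
\end{equation}
This is the additional utility from offering one lottery next to the grand bundle.

\begin{prop}\label{prop:limit}
Let $R>|r_0|/(a+b)$. For every feasible $w$,
\[
\int_{\mathcal Q_R}w\,s\,e^{-r}\,dS\,dr\ \le\ \int_{\R^2}w^*s\,e^{-r}\,dS\,dr\ =\ V .
\]
\end{prop}

\begin{proof}
Introduce coordinates $(t_1,t_2)$ by $S=t_1/a-t_2/\beta$ and $r=r_0+t_1+t_2$. Then
\[
s=(1+1/a)(t_1-1)+(1-1/\beta)(t_2-1),\qquad w^*=\min\{t_1/a,\,t_2/\beta\}^+ .
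\]
Raising $t_1$ raises $y_1$ at rate $1/a$ and leaves $y_2$ fixed. Raising $t_2$ lowers $y_2$ and weakly raises $y_1$. If $\beta>1$, it leaves $y_1$ fixed. The origin of the new coordinates is $y_1=-y_2=r_0/(a+b)$. Hence the wedge $\mathcal A=\{t_1,t_2>0\}$ lies in $\mathcal Q_R$.

\emph{The value.} On $\mathcal A$, the measure $e^{-r}dS\,dr$ is $e^{-r_0}(1/a+1/\beta)$ times the law of two independent standard exponentials. Under this law, $\E[w^*(t_j-1)]=\E[t_j\,\partial_{t_j}w^*]$. This equals $a/(a+\beta)^2$ for $j=1$ and $\beta/(a+\beta)^2$ for $j=2$. So $\E[w^*s]=1/(a+\beta)$, and the integral is $e^{-r_0}/(a\beta)=V$.

\emph{Inside the wedge.} Here $w-w^*=w+S^+-t_1/a$. This is nonincreasing in $t_1$. If $\beta>1$, it is also nonincreasing in $t_2$. A nonincreasing function of a random variable has nonpositive covariance with that variable. Therefore $\E[(w-w^*)s]\le0$.

\emph{Outside the wedge.} We show that each of three regions contributes at most zero.

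On $\{t_2\le0,\ S<0\}$ we have $t_1<0$, so $s<0$.

The part of $\{t_2\le0,\ S\ge0\}$ in $\mathcal Q_R$ is a union of half-lines $\{t_1\ge at_2/\beta\}$ with $t_2$ fixed. On each, $w$ is nonnegative and nonincreasing, while $s$ is increasing and has nonpositive mean under $e^{-r}$. The covariance inequality applies again.

On $\{t_2>0,\ t_1\le0\}$ we have $S<0$. If $\beta=1$, then $s<0$. If $\beta>1$, the part of this region in $\mathcal Q_R$ is a union of half-lines $\{t_2>0\}$ with $t_1$ fixed. On each, $w$ is nonnegative and nonincreasing, while $s$ is increasing and has negative mean.
\end{proof}

The computation of the value is valid for every $\beta>0$. We use this in Appendix~\ref{app:ext}.

\section{Discussion}

\subsection{Extensions}\label{sec:ext}

\textbf{Deterministic menus.} Let $R^{\rm mix}$ be the optimal revenue from deterministic mechanisms. For $\emptyset\ne B\subsetneq G$, let $\rho_B$ be the value of $\rho$ in the two-good problem whose goods are $B$ and $G\setminus B$. Thus $\rho_B$ is the absolute correlation between $\one\cdot Z$ and $v^B\cdot Z$, where $v^B=\one^B-(\one^B\cdot\theta/\mu)\one$ and $\one^B$ is the indicator vector of $B$. Let $\rho_{\det}=\max_B\rho_B$.

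\begin{prop}\label{prop:det}
Let $\theta$ be interior with $\rho(\theta)>0$. Then $\rho_{\det}>0$ and
\[
\E_\theta\big[R^{\rm mix}_{x^n}-R^{\bd}_{x^n}\big]=n^{-1/(2\rho_{\det}^2)+o(1)}.
\]
A menu consisting of $G$ and one smaller bundle attains this exponent. Moreover, $\rho_{\det}\le\rho$, with equality if and only if $v$ has only two distinct entries.
\end{prop}

Nested bundling therefore has the same exponent as arbitrary mixed bundling. For $d\ge3$, both generically recover a vanishing fraction of what one lottery recovers.

\medskip
\noindent\textbf{Non-Gaussian beliefs.} FII extend their theorem to non-Gaussian beliefs for deterministic mechanisms, and leave randomized mechanisms open. The top price settles this case. The tail conditions below are implied by theirs.

\begin{prop}\label{prop:nong}
Let the seller's belief be $\theta=\theta^*+n^{-1/2}z$, where $\theta^*\in\R^d_{++}$ and $z$ has a fixed law. Suppose that for some $\alpha,\gamma,\gamma'>0$, as $t\to\infty$,
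\[
\Pr(\one\cdot z\le-t)=e^{-(\alpha+o(1))t^\gamma},\qquad \Pr(|z|>t)=O(e^{-t^{\gamma'}}).
\]
Then $\one\cdot\theta^*-R^{\SB}\sim\one\cdot\theta^*-R^{\bd}\sim(\ln n/(2\alpha))^{1/\gamma}\,n^{-1/2}$.
\end{prop}

\noindent\textbf{Nonconvex type spaces.} For an arbitrary $\Theta$, the formula in Theorem~\ref{thm:main}(i) holds with $O(1/n)$ replaced by $O(\eps\ell\,m_n+n^{-3/2})$. Here $m_n$ is the prior probability of the types within a fixed multiple of $\eps\ell$ of the boundary. For a Lipschitz boundary, this error is $O(\ln n/n)$. See Appendix~\ref{app:complete}.

\subsection{Concluding Remarks}

The shortfall of bundling from the first-best depends on how uncertain the seller is about the value of the grand bundle. Its shortfall from the optimal mechanism depends on how much of that uncertainty is explained by relative values.

Two questions about the ex-ante loss remain open. We do not identify the constant in the boundary term of order $1/n$. And when $\bar\rho^2\le1/2$ and $\Theta$ is convex but not smooth and strictly convex (a box, for example), we show only that the loss lies between $n^{-1/(2\bar\rho^2)-o(1)}$ and $O(\E[\Gamma_n]+1/n)$.

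\appendix
\section{Appendix: Main Proofs}\label{app:main}

All statements are for large $n$. The positive constants $c$ and $C$ may depend on the primitives and on $k$, $L$, and $\rho_0$. They do not depend on $n$, on the mechanism, or on $(\hat\theta,J)$, which ranges over a compact set of positive vectors and positive definite matrices. In particular, $\rho$ is bounded away from $1$.

\subsection{Proof of Lemma~\ref{lem:post}}

By Scheff\'e's lemma, $P_\theta$ is continuous in total variation, so $I$ is continuous. Let $H$ bound the norm of $\nabla^2_\theta\ln f$. Define
\[
\Lambda(\theta)=\sum_{i=1}^n\ln\frac{f(x_i,\theta)}{f(x_i,\theta^*)},\qquad J=I(\theta^*)^{-1},\qquad \hat\theta=\theta^*+\frac1nJ\nabla\Lambda(\theta^*).
\]
For small $\xi$, we have $f(x,\theta+\xi)\ge f(x,\theta)\exp(\xi\cdot\nabla\ln f(x,\theta)-H|\xi|^2/2)$. Integrating over $x$ gives
\[
\E_\theta\exp(\xi\cdot\nabla\ln f(x,\theta))\le e^{H|\xi|^2/2}.
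\]
So the score has mean zero and uniformly bounded exponential moments, and $\hat\theta=\theta^*+O_P(\eps)$. By the Chernoff and Hoeffding bounds, with probability $1-O(n^{-k})$,
\begin{equation}\label{eq:good}
|\nabla\Lambda(\theta^*)|\le C\ell\sqrt n,\qquad \|\nabla^2\Lambda(\theta^*)+nJ^{-1}\|\le C\ell\sqrt n .
\end{equation}
This gives (a). Since the Hessian is Lipschitz, there is a fixed $\eta>0$ such that, whenever $t=|\theta-\theta^*|\le\eta$,
\begin{equation}\label{eq:taylor}
\nabla\Lambda(\theta)=-nJ^{-1}(\theta-\hat\theta)+O(\ell\sqrt n\,t+nt^2),\qquad \Lambda(\theta)\le C\ell\sqrt n\,t-cnt^2 .
\end{equation}
These constants do not depend on $L$. On the window, the error in the first formula is $O(\ell^2)$. Since $\ln h$ is Lipschitz, the posterior conditioned on the window is regular.

It remains to bound the posterior mass outside the window. Let $\theta\in\Theta$ with $|\theta-\theta^*|\ge\eta$. The average of $\Lambda$ over the ball of radius $\eps$ around $\theta$ is at least $\Lambda(\theta)-H/2$. By Jensen's inequality,
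\[
e^{\Lambda(\theta)/2}\le Cn^{d/2}\int_{\{\theta'\in\hat\Theta:\,|\theta'-\theta^*|\ge\eta/2\}}e^{\Lambda(\theta')/2}\,d\theta' .
\]
The mean of the integrand is the $n$th power of the Hellinger affinity of $P_{\theta'}$ and $P_{\theta^*}$. This is at most $e^{-cn}$, by Assumption~\ref{asp}.4, continuity, and compactness. By Markov's inequality, $\Lambda\le-cn$ at all such $\theta$, except with probability $e^{-cn}$.

Finally, $\Lambda\ge-1$ within $1/n$ of $\theta^*$, so $\int_\Theta e^\Lambda h\ge cn^{-d-2}$. Together with \eqref{eq:taylor}, this bounds the posterior mass outside the window by $Cn^{d+2-cL^2}$. This is $O(n^{-k})$ for large $L$. \qed

\subsection{Proof of Proposition~\ref{prop:int}}

In this subsection, $\E$ and $\Pr$ refer to $Z\sim\mathcal N(0,J)$. Let
\[
\delta=n^{-1/3},\qquad T=\ell^{1/4},\qquad D=\ell^{3/4}.
\]
An interior belief has density $\pi=(1+O(\ell^3\eps))\phi_J$ on $\mathcal W$. The function $w$ in \eqref{eq:w} is Lipschitz and vanishes at $z^\sharp$, so $w\le C(\ell+|z|)$.

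\subsubsection{Preliminaries}

\begin{lem}\label{lem:ibp}
Let $u$ be admissible and let $P$ be any price with $u\ge u_P$ on the window. Define $w$ by \eqref{eq:w}, and suppose that $w\le C(\ell+|z|)$. Then
\[
\Big|\Rev(u)-\Rev(u_P)-\frac{\mu}{\sigma_s^2}\E[ws]\Big|\le\frac{\mu}{\sigma_s^2}\,\delta\,\E[w]+O(n^{-k}).
\]
\end{lem}

\begin{proof}
The revenue difference is $\int_{\mathcal W}[(\hat\theta+\eps z)\cdot\nabla w-\eps w]\,\pi$. Integrate by parts. For large $L$, the boundary term is $O(n^{-k})$. In the remaining integral, $w$ is multiplied by
\[
\pi\,\big[(\hat\theta+\eps z)\cdot(J^{-1}z-\nabla\psi)-(d+1)\eps\big]=\phi_J\,\big[\hat\theta\cdot J^{-1}z+O(\ell^4\eps)\big].
\]
Now $\ell^4\eps=o(\delta)$, and extending the integral from $\mathcal W$ to $\R^d$ costs $O(n^{-k})$.
\end{proof}

\begin{lem}\label{lem:lines}
There is $c_0>0$ with the following property. Let $u$ be admissible with top price $P=\mu-\eps\sigma\tau$, and set
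\[
M(z)=\begin{cases}-c_0/\ell&\text{if }r(z)\le\sigma\tau-T,\\ s(z)+\delta&\text{otherwise.}\end{cases}
\]
Then $\Rev(u)-\Rev(u_P)\le(\mu/\sigma_s^2)\,\E[wM]+O(n^{-k})$.
\end{lem}

\begin{proof}
Write $Z=Y+s\hat\theta/\mu$. Then $Y$ is independent of $s$, and $r(Z)=r(Y)$. For large $C$, the event $|Y|>C\ell$ contributes $O(n^{-k})$. So fix $y$ with $|y|\le C\ell$ and $r(y)\le\sigma\tau-T$, and let $\omega(s)=w(y+s\hat\theta/\mu)$. By Lemma~\ref{lem:ibp} and $\delta=o(1/\ell)$, it suffices to show that $\E[\omega s]\le-(c/\ell)\E[\omega]$.

For $s\ge-T$, the line lies in $\{S\ge-\sigma\tau\}$, where $w$ is convex and nonincreasing. Let $-\xi\le0$ be a subgradient of $w$ at $y$. Since $w(z^\sharp)=0$,
\[
\omega(0)\le\xi\cdot(z^\sharp-y)\le C\ell\,\xi\cdot\hat\theta/\mu .
\]
Hence $\omega(-s)\ge\omega(0)+s\,\xi\cdot\hat\theta/\mu\ge(1+cs/\ell)\,\omega(0)$ for $s\in[0,T]$. As $\omega(s)\le\omega(0)$, it follows that $\omega(-s)-\omega(s)\ge cs\,\omega(-s)/\ell$. Pairing $s$ with $-s$ gives
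\[
\E[\omega s;\,|s|\le T]\le-\frac c\ell\,\E[\omega;\,-T\le s\le-1].
\]
By monotonicity, the expectation on the right is at least $c\,\omega(-1)$. Also,
\[
\E[\omega;\,s>-1]\le\omega(-1),\qquad \E[\omega s;\,s>T]\le Ce^{-cT^2}\omega(-1)=o(1/\ell)\,\omega(-1).
\]
Finally, $\E[\omega s;\,s<-T]\le-\E[\omega;\,s<-T]$. Adding up proves the claim.
\end{proof}

Since $r$ has standard deviation $\sigma\rho$, Lemma~\ref{lem:lines} implies that for $\tau\in[\ell/2,2\ell]$,
\begin{equation}\label{eq:crude}
\Rev(u)-\Rev(u_P)\le C\ell^2\exp\Big(-\frac{(\tau-T/\sigma)^2}{2\rho^2}\Big)+O(n^{-k}).
\end{equation}

\begin{lem}\label{lem:price}
If $\Rev(u)\ge R^{\bd}$, then the top price of $u$ satisfies $|\tau-\tau_n|\le\ell^{-2}$.
\end{lem}

\begin{proof}
We have $\mathcal L(\tau_n)\sim\eps\sigma\ell$. For $\tau\in[0,2\ell]$, the estimate of $\pi$ gives
\begin{equation}\label{eq:bundle}
\mu-\Rev(u_P)=(1+O(\ell^3\eps))\,\mathcal L(\tau).
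\end{equation}
So $\Rev(u)\ge\mu-(1+o(1))\eps\sigma\ell$. Every type in the window pays at most $\zeta(\theta)\le P$. Hence $\tau\le2\ell$.

Suppose that $\tau<\ell/2$. The types with $S\le-\frac34\sigma\ell$ have probability $n^{-9/32+o(1)}$. Each of them has $\zeta(\theta)\le\one\cdot\theta\le P-\eps\sigma\ell/4$. By concavity,
\[
P\le\zeta(\theta)+\eps\,\nabla\zeta(\theta)\cdot(z^\sharp-z).
\]
So $|\one-\nabla u(\theta)|=|\nabla\zeta(\theta)|\ge c$ for almost all of these types. Payments are at most $\theta\cdot\nabla u$, so $\Rev(u)\le\mu+C\eps\ell-n^{-0.3}$. This is a contradiction.

Thus $\tau\in[\ell/2,2\ell]$. Since $\rho$ is bounded away from $1$, the right side of \eqref{eq:crude} is at most $n^{-c}\Phi(-\tau)+O(n^{-k})$, which is $o(\ell^{-4})\mathcal L(\tau)$. With \eqref{eq:bundle} and $\Rev(u)\ge R^{\bd}$, this gives $\mathcal L(\tau)\le(1+o(\ell^{-4}))\mathcal L(\tau_n)$.

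Within $\ell^{-2}$ of $\tau_n$, we have $\mathcal L''(\tau)=\mu\tau\varphi(\tau)\asymp\eps\ell$. So $\mathcal L(\tau_n\pm\ell^{-2})\ge(1+c\ell^{-4})\mathcal L(\tau_n)$. Convexity of $\mathcal L$ completes the proof.
\end{proof}

Lemma~\ref{lem:price} applies in particular to the optimal bundling mechanism, so \eqref{eq:bundle} gives part (a). To bound $R^{\SB}$, we may assume that $\Rev(u)\ge R^{\bd}$. Since $\Rev(u_P)\le R^{\bd}$, Lemma~\ref{lem:price} and \eqref{eq:crude} give part (b).

\subsubsection{Upper Bound in Part (c)}

Let $\rho\ge\rho_0$ and $|\tau-\tau_n|\le\ell^{-2}$. Since $v\cdot\hat\theta=0$ and $v\cdot Jv=\sigma^2\rho^2$, we have $a,b\in[c,C]$. Label the goods so that $v_1=a$ and $v_2=-b$. Let
\[
K=\frac{\tau}{\sigma\rho^2}\asymp\ell,\qquad z^*=KJv,\qquad p^*=\frac{e^{-\tau^2/(2\rho^2)}}{2\pi\,\sigma_s\,\sigma\rho}.
\]
Then $(S,r,s)(z^*)=(-\sigma\tau,\sigma\tau,0)$, and $p^*$ is the density of $(S,r)(Z)$ at $(-\sigma\tau,\sigma\tau)$. Since $\tau^2-\tau_n^2\to0$ and $e^{-\tau_n^2}=2\pi\sigma^2/(\mu^2n)$,
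\begin{equation}\label{eq:const}
\frac{\mu}{\sigma_s^2}\,VK^{-4}p^*\sim\Gamma_n .
\end{equation}
By Lemma~\ref{lem:lines}, it suffices to show that $\E[wM]\le(V+o(1))K^{-4}p^*$.

Write $z=z^*+y$. For the rest of this step, $S$, $r$, and $s$ are evaluated at $y$. Then
\[
\phi_J(z)=\phi_J(z^*)\,g(y),\qquad g(y)=\exp\big(-Kr-\tfrac12\,y\cdot J^{-1}y\big),
\]
and $\phi_J(z^*)\asymp p^*$. We have $M=-c_0/\ell$ if $r\le-T$, and $M=s+\delta$ otherwise.

Each $y$ can be written uniquely as $y^0+y_1e_1+y_2e_2$, where $e_1,e_2$ are the coordinate vectors and $S(y^0)=r(y^0)=0$. Thus $S=y_1+y_2$ and $r=ay_1-by_2$, as in Section~\ref{sec:limit}.

Consider first the points with $\max\{|y^0|,|y_1|,|y_2|\}>D$. Those with $r\le-T$ contribute negatively to $\int wMg$. The others contribute at most $e^{KT-cD^2}=o(K^{-4})$, because $KT\asymp\ell^{5/4}$ and $D^2=\ell^{3/2}$.

Now fix $|y^0|\le D$. We claim that, uniformly,
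\begin{equation}\label{eq:slice}
\int_{|y_1|,|y_2|\le D}wMg\,dS\,dr\le(V+o(1))K^{-4}g(y^0).
\end{equation}
Integrating \eqref{eq:slice} over $y^0$ then gives the desired bound. Let $R$ be a large constant. We split the square into the quadrant $\mathcal Q=\{y_1>-R/K,\ y_2<R/K\}$ and the rest.

\emph{Outside the quadrant.} Consider a segment in the square that starts at a point with $s\le-(a+b)R/K$ and runs in direction $e_1$ or $-e_2$. Suppose that $w$ is nonincreasing along it. Parametrize it by the distance $t$ from the start. For large $R$, and with constants independent of $R$,
\[
M\le-c/K\ \text{ for }t\le1/K,\qquad M\le0\ \text{ for }t\le cR/K,\qquad M\le Ct\ \text{ for all }t .
\]
Along the segment $r$ increases at rate $a$ or $b$, and $D=o(K)$. Hence $e^{-CKt}\le g(t)/g(0)\le e^{-cKt}$. If the segment is shorter than $cR/K$, then $M\le0$ on all of it. Otherwise,
\[
\int wMg\,dt\le w(1/K)\,g(0)\,K^{-2}\big(-c+C(1+R)e^{-cR}\big)\le0 .
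\]
So every such segment contributes at most zero.

We now cover the complement of $\mathcal Q$, using the identity $s=(1+a)S-(a+b)y_2$.
\begin{itemize}
\item On $\{y_2\ge R/K,\ S<0\}$, we have $s\le-(a+b)R/K$, so $M<0$.
\item The set $\{y_2\ge R/K,\ S\ge0\}$ is a union of such segments. They start at $S=0$ and run in direction $e_1$.
\item The set $\{y_2<R/K,\ y_1\le-R/K\}$ lies in $\{S<0\}$, where $w$ is nondecreasing. It is a union of such segments, which start at $y_2=R/K$ and run in direction $-e_2$.
\end{itemize}

\emph{Inside the quadrant.} Here $r>-T$, so $M=s+\delta$. For $\xi\in\R^2$, define
\[
\hat w(\xi)=K\,w\big(z^*+y^0+(\xi_1e_1+\xi_2e_2)/K\big).
\]
This function is feasible in the sense of Section~\ref{sec:limit}, and $|\hat w(\xi)-\hat w(0)|\le C|\xi|$. In the rescaled coordinates, $g=g(y^0)\exp(-r+O(D|\xi|/K))$ on the square, and $r\ge c|\xi|-C$ on $\mathcal Q_R$. Also $K\delta\to0$. So the contribution of the quadrant is
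\[
K^{-4}g(y^0)\Big[\int_{\mathcal Q_R}\hat w\,s\,e^{-r}\,dS\,dr+o(1)\,(1+\hat w(0))\Big].
\]
By Proposition~\ref{prop:limit}, the integral is at most $V$. It is also at most $C-c\,\hat w(0)$, because the mean of $s$ under $e^{-r}$ on $\mathcal Q_R$ is $2+1/a-1/b-(a+b)R<0$. The second bound makes the bracket negative if $\hat w(0)$ exceeds a constant. Otherwise the first bound makes it at most $V+o(1)$. This proves \eqref{eq:slice}.

\subsubsection{Lower Bound in Part (c)}

Let $P=\mu-\eps\sigma\tau$ be the optimal bundle price, so that $|\tau-\tau_n|\le\ell^{-2}$. Add the lottery $q^*$ to the menu at the price
\[
q^*\cdot(\hat\theta+\eps z^*)+\frac{\eps\,r_0}{K(a+\beta)} .
\]
Then $w$ is $K^{-1}$ times the function \eqref{eq:wstar}, with $S$ and $r$ evaluated at $K(z-z^*)$. In these rescaled coordinates,
\[
\E[w(s-\delta)]=K^{-4}p^*\int w^*\,(s-K\delta)\exp\Big(-r-\frac{s^2}{2K^2\sigma_s^2}-\frac{r^2}{2K^2\sigma^2\rho^2}\Big)\,dS\,dr .
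\]
By dominated convergence and Proposition~\ref{prop:limit}, the integral is $V+o(1)$. Lemma~\ref{lem:ibp} and \eqref{eq:const} give $R^{\lot}-R^{\bd}\ge(1-o(1))\Gamma_n-O(n^{-k})$. \qed

\subsection{Proof of Proposition~\ref{prop:iso}}

Let $\mathcal I(p)=\varphi(\Phi^{-1}(p))$. This function is symmetric about $1/2$, increasing on $[0,1/2]$, and comparable to $p\sqrt{\ln(1/p)}$ there. We use the following form of the Gaussian isoperimetric inequality \citep{BL,caffarelli}. If $\gamma$ is the standard Gaussian measure conditioned on a convex body, then every Lipschitz function $\zeta$ satisfies
\[
\int|\nabla\zeta|\,d\gamma\ge\int_\R\mathcal I(\gamma(\zeta\le t))\,dt .
\]
After an affine change of variables, a regular belief has density within a factor $2$ of such a measure. So, with $\E$ and $\Pr$ now referring to the belief about $\theta$,
\begin{equation}\label{eq:iso}
\E|\nabla\zeta|\ge\frac c\eps\int_\R\mathcal I(\Pr(\zeta\le t))\,dt .
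\end{equation}

Let $u$ be admissible, $\zeta=\one\cdot\theta-u$, and $F(t)=\Pr(\zeta\le t)$. The payment is $\zeta-\theta\cdot\nabla\zeta$, which is at most $\zeta-c|\nabla\zeta|$ because $\nabla\zeta\ge0$. By \eqref{eq:iso}, for every $t_1$,
\[
\Rev(u)\le t_1+\int_{t_1}^\infty\Big[1-F(t)-\frac c\eps\,\mathcal I(F(t))\Big]dt .
\]
Let $p_0=\eps/\ell$ and $p_1=C_1\eps/\ell$. Choose the constant $C_1>1$ so large that $(c/\eps)\mathcal I(p)\ge1-p$ on $[p_1,1]$. Let $t_0$ and $t_1$ be the quantiles of $\one\cdot\theta$ at levels $p_0$ and $p_1$. Since $\zeta\le\one\cdot\theta$, we have $F(t)\ge p_1$ for $t\ge t_1$. Hence $R^{\SB}\le t_1$.

On the other hand, $R^{\bd}\ge t_0(1-p_0)\ge t_0-C\eps/\ell$. Apply \eqref{eq:iso} to $\min\{\max\{\one\cdot\theta,t_0\},t_1\}$. This gives
\[
\sqrt d\,p_1\ge\frac c\eps\,(t_1-t_0)\,\mathcal I(p_0)\ge c\,(t_1-t_0).
\]
So $t_1-t_0=O(\eps/\ell)$, which completes the proof. \qed

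\subsection{Proof of Proposition~\ref{prop:low}}

\emph{Step 1: Choice of a boundary point.} At a boundary point $\theta$ with unit inward normal $\nu$ not parallel to $\one$, let $J=I(\theta)^{-1}$ and define
\[
\xi=\frac{\one\cdot J\nu}{\nu\cdot J\nu}\,\nu-\one,\qquad \sigma_N^2=\nu\cdot J\nu,\qquad \sigma_Y^2=\xi\cdot J\xi,\qquad \chi_N=\frac{\theta\cdot\nu}{\sigma_N},\qquad \chi_Y=\frac{\theta\cdot\xi}{\sigma_Y}.
\]
For $Z\sim\mathcal N(0,J)$, the variables $N=\nu\cdot Z/\sigma_N$ and $Y=\xi\cdot Z/\sigma_Y$ are independent standard normals. We have
\[
S=\sigma_Y(\gamma N-Y),\qquad \E[\theta\cdot J^{-1}Z\mid N,Y]=\chi_NN+\chi_YY,
\]
where $\gamma=\one\cdot J\nu/(\sigma_N\sigma_Y)$.

Choose $\xi^0\ne0$ with $\xi^0\cdot I(\underline\theta)^{-1}\one=0$ and $\underline\theta\cdot\xi^0\ge0$. If $\rho(\underline\theta)>0$, we can and do make the inequality strict. Consider the boundary point whose inward normal is proportional to $\one+\lambda\xi^0$. As $\lambda\downarrow0$, it converges to $\underline\theta$ by strict convexity, and $\xi=\lambda\xi^0+o(\lambda)$. So $\gamma>0$ for small $\lambda$, and $\chi_N$ has a positive limit. The limit of $\chi_Y$ is nonnegative, and it is positive if $\rho(\underline\theta)>0$.

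We will fix such a point $\theta^0$, with $\lambda$ small, and work in a small neighborhood of it. Constants may depend on $\theta^0$.

\emph{Step 2: The loss for a truncated belief.} Let $\theta^*$ be near $\theta^0$ and within $O(\eps\ell)$ of its nearest boundary point $\theta^b$. Consider a regular belief as in Lemma~\ref{lem:post}. Compute the quantities of Step 1 from $\hat\theta$, $J=I(\theta^*)^{-1}$, and the normal $\nu$ at $\theta^b$. Let $t=\sqrt n\,\nu\cdot(\theta^b-\hat\theta)/\sigma_N$. Since the boundary is $C^2$,
\[
\mathcal W\cap\{N\ge t+C\eps\ell^2\}\subseteq\mathcal C\subseteq\{N\ge t\}.
\]
Hence $\pi=(1+o(1))\phi_J/\Phi(-t)$ on $\mathcal C$. We claim that $R^{\SB}-R^{\bd}\ge c\eps/\ell$, provided that
\begin{equation}\label{eq:cond}
-\tfrac14\min\{1,\gamma\}\le t/\ell\le1\qquad\text{and}\qquad \chi_Nt+\chi_Yy\ge c\ell\ \text{ for all }y\in[\ell/2,2\ell].
\end{equation}

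Write the optimal bundle price as $\mu+\eps\sigma_Y(\gamma t-y)$, which defines $y$. Let $\alpha=N-t$ and $\Delta=\gamma\alpha-(Y-y)$. A type buys if and only if $\Delta\ge0$. Since $R^{\bd}\ge\mu-C\eps\ell$, the probability of no sale is $O(\eps\ell)$. If $y<\ell/2$, all types with $\alpha\in[1,2]$ and $Y>\ell/2+2\gamma$ would refuse to buy. They have probability at least $n^{-1/4}$. So $y\ge\ell/2$.

It follows that $\Pr(\Delta<1/\ell)\le2\Phi(-y+1/\ell)\to0$. Raising the price by $\eps\sigma_Y/\ell$ is not profitable, so
\begin{equation}\label{eq:foc}
\Pr(0\le\Delta<1/\ell)\ge c\eps/\ell .
\end{equation}
The last two estimates give $y\le2\ell$.

Let $\bar\pi(N,Y)=\varphi(N)\varphi(Y)/\Phi(-t)$ and $\pi^*=\bar\pi(t,y)$. For $\alpha\ge0$,
\[
\bar\pi\le\pi^*\exp\big(-(t+\gamma y)\alpha+y\Delta\big)\le\pi^*\exp\big(-\gamma\ell\alpha/4+2\ell|\Delta|\big).
\]
So the left side of \eqref{eq:foc} is at most $C\pi^*/\ell^2$. Therefore $\pi^*\ge c\eps\ell$.

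Fix $\omega\in(0,\gamma/16)$ so small that $q=\frac12(\one+\omega\sigma_Y\nu/\sigma_N)$ lies in $[0,1]^d$. Add this lottery to the menu, at the price for which the additional utility is
\[
w=\tfrac12\sigma_Y\big(\omega(\alpha-1/\ell)-|\Delta|\big)^+ .
\]
This function vanishes near the curved part of the boundary of $\mathcal C$. So the integration by parts in Lemma~\ref{lem:ibp} applies. Up to an error $O(n^{-k})/\Phi(-t)=o(\eps/\ell)$, the revenue gain is
\[
(1+o(1))\int w\,\big(\chi_NN+\chi_YY+O(\ell^4\eps)\big)\,\bar\pi\,dN\,dY .
\]
Where $w>0$, we have $|\Delta|\le\omega\alpha$. Hence $\bar\pi\le\pi^*e^{-\gamma\ell\alpha/8}$ there, and $\chi_NN+\chi_YY\ge c\ell-C\alpha$ by \eqref{eq:cond}. Where also $\alpha\le3/\ell$, we have $\bar\pi\ge c\pi^*$. Thus $\int w\bar\pi\asymp\pi^*\ell^{-3}$ and $\int\alpha w\bar\pi\le C\pi^*\ell^{-4}$. The gain is therefore at least $c\pi^*\ell^{-2}\ge c\eps/\ell$, as claimed.

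\emph{Step 3: The probability of such beliefs.} For $\eta\in(0,1/2)$, consider the types $\theta^*$ near $\theta^0$ with $\nu\cdot(\theta^*-\theta^b)/\sigma_N\in[\eta\eps\ell,2\eta\eps\ell]$. They have prior probability at least $c\eps\ell$.

If $\rho(\underline\theta)>0$, fix $\theta^0$ with $\chi_Y>0$. With probability tending to one, $\hat\theta=\theta^*+o(\eps\ell)$, so $t/\ell\in[-3\eta,0]$. For small $\eta$, this implies \eqref{eq:cond}. The ex-ante loss is then at least $c\,\eps\ell\cdot\eps/\ell=c/n$.

In general, fix $\eta$ first. Then choose $\theta^0$ with $\chi_N\eta/2+2\min\{\chi_Y,0\}>0$, so that \eqref{eq:cond} holds when $t/\ell\in[\eta/2,2\eta]$. Let $E$ be this event, with $\hat\theta$ still defined from $\theta^*$. Let $\theta'=\theta^b-\eta\eps\ell\sigma_N\nu\in\hat\Theta$.

Under $\mathbb P_{\theta'}$, the score and Hessian estimates in the proof of Lemma~\ref{lem:post} hold at $\theta'$. They give $\hat\theta=\theta'+o_P(\eps\ell)$, so $\mathbb P_{\theta'}(E)\ge1/2$. Since the score has mean zero, the Kullback--Leibler divergence satisfies
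\[
\mathrm{KL}(\mathbb P_{\theta'}\,\|\,\mathbb P_{\theta^*})\le nH|\theta'-\theta^*|^2/2\le C_2\eta^2\ln n,
\]
where $C_2$ does not depend on $\eta$ or $\theta^0$. By the data-processing inequality, this divergence is at least $\frac12\ln(1/\mathbb P_{\theta^*}(E))-\ln2$. So $\mathbb P_{\theta^*}(E)\ge\frac14n^{-2C_2\eta^2}$. For small $\eta$, this dominates the failure probability in Lemma~\ref{lem:post}. The ex-ante loss is thus at least $c\,n^{-1-2C_2\eta^2}$, and $\eta$ is arbitrary. \qed

\subsection{Completing the Proofs of the Main Results}\label{app:complete}

Call a type \emph{deep} if its distance from the boundary exceeds $C\eps\ell$. Here $C$ is large enough that the beliefs in Lemma~\ref{lem:post} are then interior. For fixed $J$, the statistic $\rho^2$ is Lipschitz in $\hat\theta$. So, when $\rho\ge\rho_0$, replacing $\hat\theta$ by $\theta^*$ changes $\Gamma_n$ by a factor $1+o(1)$, uniformly. Since $a\ge c\rho$, we also have $\Gamma_n\le(C/n)^{1/(2\rho^2)}$.

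\begin{proof}[Proof of Theorem~\ref{thm:cond}]
An interior type is deep for large $n$. If $\rho>0$, apply Lemma~\ref{lem:post} and Proposition~\ref{prop:int}(c) with $k>1/(2\rho^2)$. If $\rho=0$, the value of $\rho$ at $\hat\theta$ tends to zero, and we apply Proposition~\ref{prop:int}(b) with arbitrary $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=3$. By convexity, Lemma~\ref{lem:post} applies to every type. For deep types with $\rho\ge1/2$, the conditional loss is $(1+o(1))\Gamma_n$, uniformly. For the other deep types, both the loss and $\Gamma_n$ are $O(n^{-3/2})$.

The remaining types have probability $O(\eps\ell)$. By Proposition~\ref{prop:iso}, they contribute $O(1/n)$ to the loss. They contribute $o(1/n)$ to $\E[\Gamma_n]$. This proves the formula in (i). If $\bar\rho>0$, continuity of $\rho$ gives $\E[\Gamma_n]=n^{-1/(2\bar\rho^2)+o(1)}$. The rest of (i) follows, and (ii) follows from (i) and Proposition~\ref{prop:low}.
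\end{proof}

For a nonconvex $\Theta$, cover it by $O(n^d)$ cubes of diameter less than $1/n$. This shows that the types not covered by Lemma~\ref{lem:post} have probability $O(n^{-2})$. For the other types that are not deep, use the bound $R^{\SB}-R^{\bd}\le C\eps\ell$, which holds for every belief supported on the window. This proves the last claim of Section~\ref{sec:ext}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mathcal L_n(\theta)$ be the minimum of $\mathcal L$ at the parameters $(\theta,I(\theta)^{-1})$. Under an interior belief, the mean of $\one\cdot\theta$ is $\mu+O(\ell^3\eps^2)$. Replacing $\hat\theta$ by $\theta^*$ changes $\mathcal L(\tau_n)$ by $O(\eps^2\ell)$. Types that are not deep contribute $O(\eps^2\ell^2)$. So Proposition~\ref{prop:int}(a) gives
\[
R^{\rm FB}-R^{\bd}_n=\E[\mathcal L_n(\theta)]+O(\ell^4/n).
\]
Now $\mathcal L_n=\eps\sigma\big(\tau_n+\Phi(-\tau_n)/\varphi(\tau_n)\big)$, where
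\[
\tau_n^2=\ell^2+2\ln\frac{\mu}{\sqrt{2\pi}\,\sigma},\qquad \frac{\Phi(-\tau_n)}{\varphi(\tau_n)}=\frac1\ell+O(\ell^{-3}).
\]
This gives the expansion for $\bd$. Theorem~\ref{thm:main}(i) extends it to $\SB$.

Evaluating the objective for $n+m$ at $\tau_n$ gives $\mathcal L_n-\mathcal L_{n+m}\ge cm\,n^{-3/2}\ge cn^{-\kappa+\eta}$. This dominates both $\ell^4/n$ and $R^{\SB}_n-R^{\bd}_n$.
\end{proof}

\section{Details for Section~\ref{sec:ext}}\label{app:ext}

\subsection{Proof of Proposition~\ref{prop:det}}

Since $v^B\cdot\theta=0$, the variable $v^B\cdot Z$ is uncorrelated with $s$. So $\rho_B=\rho\,|\mathrm{corr}(v\cdot Z,v^B\cdot Z)|$. The vectors $v^B$ span $\theta^\perp$, so $\rho_{\det}>0$. Also, $v$ is proportional to some $v^B$ exactly when it has two distinct entries. This proves the statements about $\rho_{\det}$. By Lemma~\ref{lem:post}, it remains to consider interior beliefs, with $k$ large.

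\emph{Lower bound.} Take $B$ with $\rho_B=\rho_{\det}$. Repeat the lower bound of Proposition~\ref{prop:int}(c) for the two goods $B$ and $G\setminus B$, with $\beta$ replaced by $b$. The added option is then one of these two bundles. The quantities $\E[w]$ and $\E[w\,\hat\theta\cdot J^{-1}Z]=\E[\hat\theta\cdot\nabla w]$ depend only on the joint law of the two bundle values. So Lemma~\ref{lem:ibp} gives a gain of order $n^{-1/(2\rho_B^2)}\ell^{-4}$.

\emph{Upper bound.} Let $u$ be deterministic with $\Rev(u)\ge R^{\bd}$, so that $\tau\sim\ell$ by Lemma~\ref{lem:price}. Then $w=\max_Bw_B$, where $B$ ranges over the nonempty proper bundles on offer and, for constants $c_B$,
\[
w_B=\min\{\one^B\cdot z-c_B,\ \one^B\cdot z-c_B-S-\sigma\tau\}^+ .
\]
Let $U=\{r>\sigma\tau-T\}$. By Lemma~\ref{lem:lines},
\begin{equation}\label{eq:sumB}
\Rev(u)-R^{\bd}\le\sum_B\Big(C\ell\,\E[w_B;U]-\frac c\ell\,\E[w_B;U^c]\Big)+O(n^{-k}).
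\end{equation}
Let $\|z\|^2=z\cdot J^{-1}z$. Let $\mathcal A_B$ be the wedge on which both terms in the minimum are nonnegative, and let $z_B$ be its point of least norm. Then $\|z\|^2\ge\|z_B\|^2+\|z-z_B\|^2$ on $\mathcal A_B$. Fix $\rho'>\rho_{\det}$. If $\|z_B\|\ge\ell/\rho'$, the term for $B$ in \eqref{eq:sumB} is at most $n^{-1/(2\rho'^2)+o(1)}$.

Suppose instead that $\|z_B\|<\ell/\rho'$. We claim that $r(z_B)\le\sigma\tau-c\ell$. The first-order conditions give $z_B=J(\lambda_1\one^B-\lambda_2\one^{G\setminus B})$, with multipliers $\lambda_1,\lambda_2\ge0$ on the two constraints.

If $\lambda_1=0$, then $s(z_B)\le-c\|z_B\|$ and $S(z_B)\ge-\sigma\min\{\tau,\|z_B\|\}$. The claim follows from $r=s-S$.

If $\lambda_1>0$, the first constraint binds, so $S(z_B)\le-\sigma\tau$. Let $r_B$ and $s_B=S+r_B$ be the analogs of $r$ and $s$ in the two-good problem. Since $|r_B(z)|\le\sigma\rho_B\|z\|$, we get $s_B(z_B)\le-c\ell$. Both $s_B(z_B)$ and $s(z_B)$ are positive multiples, of order one, of $\hat\theta\cdot(\lambda_1\one^B-\lambda_2\one^{G\setminus B})$. So $s(z_B)\le-c\ell$ and $\lambda_2>0$. Then both constraints bind, so $S(z_B)=-\sigma\tau$, and the claim follows.

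By the claim, $U$ is at distance at least $c\ell$ from $z_B$. Hence $\E[w_B;U]\le n^{-c}e^{-\|z_B\|^2/2}$. On the other hand, $w_B\ge1/2$ on a ball of fixed radius around $z_B+\one^B-\one^{G\setminus B}$, and this ball lies in $U^c$. So $\E[w_B;U^c]\ge e^{-\|z_B\|^2/2-C\ell}$, and the term for $B$ is negative. Letting $\rho'\downarrow\rho_{\det}$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:nong}}

Let $\mu=\one\cdot\theta^*$ and $t_n=(\ln n/(2\alpha))^{1/\gamma}$, and fix $\eta\in(0,1/2)$. The bundle price $\mu-(1+\eta)\eps t_n$ is rejected with probability $o(\eps)$. So $R^{\bd}\ge\mu-(1+2\eta)\eps t_n$ for large $n$.

For the converse, take any mechanism, with allocation $q$. Extend its indirect utility $u$ to $\R^d$ by letting each type choose from the menu. Use the window $z\in[-D,D]^d$ with $D=(\ln n)^{2/\gamma'}$. By individual rationality, types outside it contribute $o(1/n)$ to revenue. Let $P=\zeta(\theta^*+\eps D\one)$ be the top price. Types in the window pay at most $P$. So if $P\le\mu-(1-2\eta)\eps t_n$, revenue is at most $\mu-(1-2\eta)\eps t_n+o(1/n)$.

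Otherwise, consider the types in the window with $\one\cdot z\le-(1-\eta)t_n$. They have probability $n^{-(1-\eta)^\gamma/2+o(1)}$. Each has $\zeta(\theta)\le P-\eta\eps t_n$. By incentive compatibility,
\[
P\le\zeta(\theta)+\eps\,(\one-q(\theta))\cdot(D\one-z),
\]
so $\sum_g(1-q_g(\theta))\ge\eta t_n/(2D)$. Since payments are at most $q\cdot\theta$, revenue is at most $\mu+C\eps D-n^{-(1-\eta)^\gamma/2+o(1)}$. For large $n$, this is below $\mu-\eps t_n$. Letting $\eta\downarrow0$ completes the proof. \qed

\end{document}
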